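\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Rigorous bounds on the spreading exponent of the kicked nonlinear rotator at all effective dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations of the frequency modulated kicked nonlinear rotator give a
subdiffusive exponent $\alpha$ that rises from $0.35$ to $0.5$ with the
effective dimension $d$. We prove that, for random rotational phases and
weak kicks, a plateau cannot spread with such exponents at large times.
For every $d$, Diophantine modulation frequencies and small kick amplitude
$k$, almost surely and for every nonlinearity, the maximal probability
eventually stays above $t^{-\kappa}$, where $\kappa=C_0k$. The
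root-mean-square width is at most about $t^{\kappa}$ plus the distance
reached by spikes of height $t^{-o(1)}$. Hence every spreading plateau has
$\alpha\le 2C_0k$. The amplitude $k$ stays fixed as $t\to\infty$, and
localization of the linear model is not assumed.
\end{abstract}

\section{Introduction}

The fate of Anderson localization \cite{anderson} in nonlinear lattices has
been debated for over thirty years. In simulations of the kicked nonlinear
rotator \cite{dls93} and of disordered Schr\"odinger chains
\cite{pikovsky,flach}, a packet flattens into a widening plateau. Its second
moment grows as $t^\alpha$ with $\alpha\approx 0.3$--$0.4$. Perturbative
arguments point instead to a much slower growth \cite{wangzhang,basko}.

If the kick is modulated with $d-1$ incommensurate frequencies, the linear
rotator becomes an Anderson model of effective dimension $d$ \cite{casati}.
This system has been realized with cold atoms \cite{chabe}. Its nonlinear
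version, the frequency modulated kicked nonlinear rotator (FMKNR), was
studied by Cherroret et al.\ \cite{cherroret}, who found $\alpha\approx2/5$
in the localized phase. Ermann and Shepelyansky \cite{ermann} followed it for
$10^9$ kicks and obtained $\alpha\approx0.35$ at $d=1$, increasing to about
$0.5$ at $d=4$. They left open the derivation of $\alpha$, and whether these
times are asymptotic.

The rigorous nonlinear results known to us concern undriven chains, and are
of three kinds.
\begin{itemize}
\item Localization persists for long but finite times at weak coupling
\cite{bfg,wangzhang,csz,dhp}. Most recently, Mi, Sun, Wang and Zhao \cite{mi}
bounded the second moment up to times $\exp(c\ln^2 g/\ln|\ln g|)$, where $g$
is the sum of the hopping and the nonlinearity.
\item Small power-law bounds hold for all times if the nonlinear coefficient
decays in space \cite{bw07,congshi}.
\item De Roeck, Giacomin, Hannani and Huveneers \cite{dghh} proved that the
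peak of a packet decays more slowly than any power in chains without linear
hopping. This is the closest result to ours.
\end{itemize}
None of these applies to the FMKNR, which has a fixed linear hopping, a
uniform nonlinearity and a uniform quasiperiodic drive. For $d\ge2$ we do not
even know a proof that the linear model with random phases is localized. The
theorem of Bourgain and Wang \cite{bw04} treats a drive that decays in space.

Here we obtain bounds for the FMKNR that hold at all large times, for every
$d$ and every nonlinearity. They rest on rare stretches free of resonances,
which act as barriers. Rare insulating regions were used to prove
subdiffusion in \cite{dho,dghp}, and normal-form barriers appear in
\cite{bw07,wangzhang}. We build the stretches by prescribing their
frequencies, following Moser \cite{moser}, Craig \cite{craig} and P\"oschel
\cite{poeschel}. The passage from barriers to a bound on the peak follows the
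strategy of \cite{dghh}. The new ingredient is a barrier that withstands both
the drive and the nonlinearity, and whose probability is at least $1-O(k)$
per site. Section~2 defines the model, Section~3 states the results,
Section~4 proves them, and Section~5 discusses their scope.

\section{FMKNR model description}

We consider the random-phase model, called $M1$ in \cite{ermann}. The wave
function $\psi\in\ell^2(\mathbb Z)$ has norm one and evolves by
\begin{equation}\label{map}
\psi(t+1)=\mathcal N\big(e^{-i\xi}K(\vt_t)\psi(t)\big),\qquad
\mathcal N(\psi)_n=e^{-i\beta|\psi_n|^2}\psi_n .
\end{equation}
Here $\xi$ is diagonal, with independent entries $\xi_n$ uniform on
$\mathbb T=\mathbb R/2\pi\mathbb Z$, and $\beta\in\mathbb R$. The kick is
\begin{equation}
K(\vt)=e^{-ikf(\vt)\Delta},\qquad
f(\vt)=1+\epsilon\prod_{j=1}^{d-1}\cos\vt^{(j)},\qquad
\vt_t=\vt_0+\omega t\in\mathbb T^{d-1},
\end{equation}
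where $(\Delta\psi)_n=(\psi_{n-1}+\psi_{n+1})/2$ is $\cos\theta$ in the
momentum representation. For $d=1$ we put $f=1$.

The frequencies are Diophantine: for some $\gamma_0\in(0,1]$ and $\tau>d$,
\begin{equation}\label{dio}
|e^{il\cdot\omega}-1|\ge\gamma_0|l|^{-\tau},\qquad 0\ne l\in\mathbb Z^{d-1},
\end{equation}
where $|\cdot|$ is the $\ell^1$ norm on integer vectors. Almost every
$\omega$ satisfies such a condition. So do the frequencies used in
\cite{ermann}, by Liouville's inequality, because $1$ and the numbers
$\omega_j/2\pi$ are algebraic and rationally independent.

The initial state is supported in $|n|\le n_0$. The case $n_0=0$ is the one
simulated in \cite{ermann}. We follow the peak and the second moment,
\[
M(t)=\max_n|\psi_n(t)|^2,\qquad \sigma(t)=\sum_n n^2|\psi_n(t)|^2 .
\]

We always take $k(1+|\epsilon|)\le1/10$. Then $K^{\pm1}$ has norm at most
$e^{1/10}$ on $\ell^\infty$, so
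\begin{equation}\label{onestep}
M(t+1)\ge M(t)/2 .
\end{equation}
On $\ell^2$ with weight $e^{n}$ or $e^{-n}$, the norm of $K$ is at most
$e^{1/5}$. Hence $\sum_n e^{2|n|}|\psi_n(t')|^2\le2e^{2n_0+t'/2}$. For $t$
large, depending only on $n_0$, this gives
\begin{equation}\label{cone}
\sum_{|n|>t}n^2|\psi_n(t')|^2\le e^{-t},\qquad 0\le t'\le t .
\end{equation}

\section{Rigorous results}

Fix $d$, $\epsilon$ and $\omega$ satisfying (\ref{dio}). There are constants
$k_0,C_0>0$, depending only on $d,\epsilon,\gamma_0,\tau$, for which the two
theorems below hold with
\[
0<k\le k_0,\qquad \kappa=C_0k .
\]
They hold for almost every $\xi$, and the exceptional set does not depend on
$\beta$, $\vt_0$ or the initial state.

\begin{theorem}\label{t1}
For all sufficiently large $t$,
\[
M(t)\ge t^{-\kappa}.
\]
In particular, the participation number $1/\sum_n|\psi_n(t)|^4$ is eventually
at most $t^{2\kappa}$.
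\end{theorem}

A plateau of width $\Delta n\sim t^{\alpha/2}$ has height of order
$1/\Delta n$, so Theorem~\ref{t1} forces $\alpha\le2\kappa$. This still
allows a peak to stay behind while a dilute part of the packet spreads. The
next theorem excludes that as well. Put
\[
h(t)=\exp\big(-16\sqrt{\ln t\,\ln\ln t}\,\big)=t^{-o(1)} .
\]
We say that a \emph{spike} has visited the site $n$ if
$|\beta||\psi_n(t')|^2>h(t)$ for some $t'\le t$. Let $X(t)$ be the largest of
$n_0$ and the values $|n|$ at these sites.

\begin{theorem}\label{t2}
For all $t\ge t_0$, where $t_0$ does not depend on $\beta$ or $\vt_0$,
\[
\sigma(t)\le\big(X(t)+t^{\kappa}\big)^2+1 .
\]
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $|\psi_n(t)|^2\le A|n|^{-\delta}$ for some $A,\delta>0$, all $t$
and all $n\neq0$. Then
\[
\alpha:=\limsup_{t\to\infty}\frac{\ln\sigma(t)}{\ln t}\le2C_0k .
\]
For $\beta=0$ the same bound holds without this hypothesis.
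\end{corollary}

Indeed, in both cases $X(t)=t^{o(1)}$, since the hypothesis gives
$X(t)\le n_0+(A|\beta|/h(t))^{1/\delta}$. A plateau of height $O(1/\Delta n)$
on $|n|\lesssim\Delta n$, with exponential edges, satisfies the hypothesis
with $\delta=1$. It still does so if a trapped peak remains near the origin.
This is the profile seen in the simulations and assumed in the estimates of
\cite{ermann}. For such profiles the asymptotic exponent tends to zero with
$k$, at each $d$ and uniformly in $\beta$.

\section{Barrier estimates}

Below, $C$ denotes constants depending only on $d,\epsilon,\gamma_0,\tau$.
We work in a window $\Lambda=\{-R,\dots,R\}$ of $N=2R+1$ sites. Let
$\Delta_\Lambda$ be the restriction of $\Delta$ to $\Lambda$, and let
$K_\Lambda=e^{-ikf\Delta_\Lambda}$. For matrices
$B(\vt)=\sum_lB(l)e^{il\cdot\vt}$ on $\Lambda$ we write
$B^+(\vt)=B(\vt+\omega)$ and
\[
\|B\|_s=\sum_{m\in\mathbb Z}\sum_{l}e^{s(|m|+|l|)}\max_{n-j=m}|B_{nj}(l)| .
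\]
This norm is submultiplicative. It is unchanged by taking adjoints, by
shifting $\vt$, and by conjugating with a constant diagonal unitary matrix.
It dominates all row sums, all column sums and the operator norm. A bar over
a function of $\vt$ in Sections 4.1 and 4.2 denotes its mean over the torus.

\subsection{A window with prescribed frequencies}

\begin{lemma}\label{l1}
There is a constant $A_0$, independent of $R$, with the following property.
Let $\gamma=A_0k\le\gamma_0$, and let $E\in\mathbb T^\Lambda$ satisfy
\begin{equation}\label{nr1}
|e^{i(E_n-E_j+l\cdot\omega)}-1|\ge\gamma\,(|n-j|+|l|)^{-\tau}
\qquad(n\ne j,\ l\in\mathbb Z^{d-1}).
\end{equation}
Then there are $\xi\in\mathbb T^\Lambda$ and unitary matrices $B(\vt)$ such that
\begin{equation}\label{red}
e^{-i\xi}K_\Lambda B=B^+e^{-iE},\qquad \|B-1\|_1\le1/10 .
\end{equation}
\end{lemma}

\begin{proof}
Put $D=e^{-iE}$. We use Newton's method and correct the phases at each step.
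Suppose that a unitary $B$ with $\|B-1\|_s\le1/10$, a real constant diagonal
$\lambda$ and a small Hermitian $P$ satisfy
\begin{equation}\label{newton}
(B^{+})^*e^{-i\lambda}DK_\Lambda BD^{-1}=e^{iP}.
\end{equation}
At the start $s=2$, $B=1$, $\lambda=0$ and $P=-kfD\Delta_\Lambda D^{-1}$, so
$\|P\|_2\le Ck$.

Choose a real constant diagonal $\nu$ such that $V=(B^+)^*\nu B^+$ obeys
$\overline{V_{nn}}=\overline{P_{nn}}$ for all $n$. The map
$\nu\mapsto(\overline{V_{nn}})_n$ differs from the identity by at most $0.21$
on $\ell^\infty$. So $\nu$ exists, and $\|\nu\|_\infty\le2\|P\|_s$. Then
$Y=P-V$ is Hermitian, its diagonal has mean zero, and $\|Y\|_s\le4\|P\|_s$.

Next solve $F^+-DFD^{-1}=Y$, taking the diagonal of $F$ with mean zero. In
Fourier coefficients this means division by
$e^{il\cdot\omega}-e^{-i(E_n-E_j)}$. The solution is unique, hence Hermitian.
By (\ref{dio}) and (\ref{nr1}), for $0<\eta\le1$,
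\[
\|F\|_{s-\eta}\le C\gamma^{-1}\eta^{-\tau}\|P\|_s .
\]

Replace $B$ by $Be^{iF}$ and $\lambda$ by $\lambda+\nu$. With $Z=DFD^{-1}$,
the left side of (\ref{newton}) becomes
\[
e^{-i(Z+Y)}\,e^{-iV}\,e^{iP}\,e^{iZ}=:e^{iP'} .
\]
This product equals $1$ when $Y=V=P=0$. Therefore every nonconstant term of
its power series contains one of $Y,V,P$. The linear terms cancel, and so
\[
\|P'\|_{s-\eta}\le C\gamma^{-1}\eta^{-\tau}\|P\|_s^2 .
\]
The matrix $P'$ is Hermitian because the product is unitary and close to $1$.

Iterate with $s_r=1+2^{-r}$, and put
$y_r=C\gamma^{-1}2^{(r+1)\tau}\|P_r\|_{s_r}$ with $C$ large enough. The
estimates give $\|F_r\|_{s_{r+1}}\le y_r$ and $y_{r+1}\le y_r^2$. Since
$y_0\le C/A_0$, we can make $y_0\le1/100$. Then
$\|B_r-1\|_{s_r}\le\exp(\sum_q y_q)-1<1/10$ at every step, and the iteration
converges. The limit satisfies (\ref{red}) with $\xi=E+\lambda$.
\end{proof}

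\subsection{Probability of a barrier}

The nonlinearity requires further nonresonance conditions. Put
$p=\lceil\sqrt{R/\ln R}\,\rceil$. Let $\mathcal E$ be the set of
$E\in\mathbb T^\Lambda$ that satisfy (\ref{nr1}) and
\begin{equation}\label{nr2}
|e^{i(m\cdot E+l\cdot\omega)}-1|\ge\gamma\,(4R+3)^{-2p}(1+|l|)^{-\tau}
\end{equation}
for all $l$ and all $m\in\mathbb Z^\Lambda$ with $0<|m|\le2p$. We call
$\Lambda$, or a translate of it, a \emph{barrier} if its phases satisfy
(\ref{red}) for some $E\in\mathcal E$ and some unitary $B$. This depends only
on the phases inside the window.

\begin{lemma}\label{l2}
For small $k$, a window is a barrier with probability at least $(1-C_1k)^N$,
where $C_1$ is independent of $R$.
\end{lemma}

\begin{proof}
All measures are normalized. We first estimate the measure of $\mathcal E$.
Assign each condition in (\ref{nr1}) and (\ref{nr2}) to the rightmost site
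$n$ that it involves, and fix the $E_j$ with $j<n$. A condition with right
side $\delta$ removes a set of $E_n$ of measure at most $\delta/2$. There are
at most $(4R+3)^{2p}$ vectors $m$, and $\tau>d$, so the total removed measure
is at most $C\gamma$. By Fubini's theorem,
$|\mathcal E|\ge(1-C\gamma)^N$.

It remains to show that the barrier configurations have measure at least
$|\mathcal E|$. Let $\mathcal G$ be the set of triples $(\xi,E,B)$ with
$E\in\mathcal E$ and $B$ unitary that satisfy (\ref{red}). It is compact when
$B$ carries the uniform topology. By Lemma~\ref{l1} it projects onto
$\mathcal E$.

Take two triples, and let $u_n,u_n'$ be the $n$th columns of $B,B'$. By
(\ref{red}), $K_\Lambda u_n=e^{-iE_n}e^{i\xi}u_n^+$, and likewise for $u_n'$.
Take the scalar product of these two identities, use the unitarity of
$K_\Lambda$, and average over $\vt$. The result is
\[
\big(e^{i(E_n'-E_n)}-1\big)\,\overline{\langle u_n,u_n'\rangle}
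=\overline{\langle u_n,(e^{i(\xi'-\xi)}-1)u_n'\rangle}.
\]
If $\sup_\vt\|B-B'\|\le\delta<1$, it follows that
\begin{equation}\label{lip}
(1-\delta)\max_n|e^{iE_n'}-e^{iE_n}|\le\max_n|e^{i\xi_n'}-e^{i\xi_n}| .
\end{equation}
We may always take $\delta=1/5$. Hence $E$ is a function of $\xi$ on the set
of barrier configurations.

Now fix a small $\delta$. Cover $\mathcal G$ by finitely many compact pieces
on which $B$ varies by at most $\delta$. Their projections, made disjoint,
partition the barrier configurations into Borel sets on which (\ref{lip})
holds. A covering by small cubes shows that on each of these sets the map
$\xi\mapsto E$ multiplies measure by at most $(1-\delta)^{-N}$. The images
cover $\mathcal E$. Sum over the pieces and let $\delta\to0$.
\end{proof}

\subsection{Flux through a barrier}

For a window centred at $x$, put
\[
w(t)=\sum_{n>x}|\psi_n(t)|^2,\qquad \mu(t)=\max_{|n-x|\le R}|\psi_n(t)|^2 .
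\]

\begin{lemma}\label{l3}
Let $R\ge R_0(k)$, and let the window be a barrier. Suppose that a solution of
(\ref{map}) satisfies $|\beta|\mu(t)\le R^{-5p}$ and $M(t)\le M_*$ for
$t_1\le t\le t_2$. Then
\[
|w(t_2)-w(t_1)|\le\frac{\mu(t_1)+\mu(t_2)}{10}+CRe^{-R}(t_2-t_1)M_* .
\]
\end{lemma}

The field outside the window need not be small, and $R_0$ does not depend on
$\beta$.

\begin{proof}
Take $x=0$. We construct an almost conserved quantity for the truncated map
$\psi\mapsto\tilde\psi=\mathcal N(e^{-i\xi}K_\Lambda\psi)$ on $\Lambda$, and
then compare this map with (\ref{map}).

\medskip\noindent\emph{Step 1: normal modes.}
Put $c=B(\vt)^*\psi$. By (\ref{red}), one step of the truncated map sends
$(c,\vt)$ to $(e^{-iE}c,\vt+\omega)$ and then applies the time-one flow of
\[
i\dot c=\partial W/\partial\bar c,\qquad
W(c,\vt)=\frac\beta2\sum_{n\in\Lambda}|(B(\vt)c)_n|^4 ,
\]
at fixed $\vt$. This flow preserves each $|(Bc)_n|$.

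A polynomial has \emph{order} $q$ if it is a sum of monomials
$c^a\bar c^{a'}e^{il\cdot\vt}$ with $|a|=|a'|=q$, and is analytic in $\vt$.
Let $\cL_\chi$ be the derivative along the Hamiltonian flow of $\chi$. Write
$\cL=\cL_W$, which raises the order by one, and
$(\cT g)(c,\vt)=g(e^{-iE}c,\vt+\omega)$. One step acts on observables as
$\cT e^{\cL}$.

The operator $\cT$ multiplies a monomial by
$e^{il\cdot\omega-i(a-a')\cdot E}$. Call the monomial \emph{trivial} if $a=a'$
and $l=0$. By (\ref{dio}) and (\ref{nr2}), up to order $p$ the kernel of
$1-\cT$ is spanned by the trivial monomials, and $1-\cT$ can be inverted on
the others.

We seek $Q=Q_1+\dots+Q_p$, with $Q_1=\sum_{j\ge1}|c_j|^2$ and $Q_q$ of order
$q$, such that $\cT e^{\cL}Q=Q$ up to order $p$. This means
\begin{equation}\label{rec}
(1-\cT)Q_q=\Phi_q:=\cT\sum_{r<q}\frac{\cL^{q-r}Q_r}{(q-r)!},\qquad 2\le q\le p .
\end{equation}
For $q\ge2$ we choose $Q_q$ without trivial monomials.

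\medskip\noindent\emph{Step 2: solvability.}
We must check that $\Phi_q$ contains no trivial monomial. This is Birkhoff's
formal argument, carried out modulo orders above $p$. If $\chi$ has order
$r\ge2$, the Baker--Campbell--Hausdorff formula gives
\[
e^{-\cL_\chi}\,\cT e^{\cL_W}\,e^{\cL_\chi}=\cT e^{\cL_{W'}},\qquad
W'=W+\chi-\cT^{-1}\chi+(\text{orders}>r).
\]
The same holds with $W$ replaced by any sum of terms of order at least two.
We can therefore remove the nontrivial monomials successively for
$r=2,\dots,p$. This yields an operator $\Psi$, equal to the identity plus
order-raising terms, with $\Psi^{-1}\cT e^{\cL}\Psi=\cT e^{\cL_{W_0}}$. Here
$W_0$ is a polynomial in the actions $|c_j|^2$ with constant coefficients.

Suppose that (\ref{rec}) has been solved below order $q$. Decompose
$g=\Psi^{-1}(Q_1+\dots+Q_{q-1})$ into orders, $g=g_1+g_2+\cdots$. Then
\[
(\cT e^{\cL_{W_0}}-1)g=\Phi_q+(\text{orders}>q).
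\]
Polynomials in the actions are fixed by $\cT$ and annihilated by $\cL_{W_0}$.
By induction on $r<q$ we obtain $(\cT-1)g_r=0$, so $g_r$ is a polynomial in
the actions. At order $q$ there remains $\Phi_q=(\cT-1)g_q$, which has no
trivial monomial.

\medskip\noindent\emph{Step 3: size of the coefficients.}
Let ${\rm rad}(a,a')$ be the largest $|j|$ among the variables of a monomial.
For $0\le s\le1$ put
\[
|g|_s=\sum_{a,a',l}|g_{a,a',l}|\,e^{s|l|+{\rm rad}(a,a')} .
\]
Expand $W$ into the terms
\[
\tfrac\beta2B_{nj_1}B_{nj_2}\bar B_{nj_3}\bar B_{nj_4}\,
c_{j_1}c_{j_2}\bar c_{j_3}\bar c_{j_4},
\]
and give their Fourier coefficients the weight
$e^{|l|+{\rm diam}\{j_1,\dots,j_4\}}$. The diameter is at most
$\sum_r|j_r-n|$. So the weighted sum, with any one of the five site indices
fixed, is at most $\frac12|\beta|\|B\|_1^4\le\frac34|\beta|$.

If $g$ has order $q$, then in $\cL g$ each of the $2q$ factors of a monomial
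is contracted with one of two factors of $W$. The radius increases by at most
the diameter of the term of $W$. Hence
\[
|\cL g|_s\le3q|\beta|\,|g|_s .
\]
In $\cL Q_1$ each term of $W$ is multiplied by a number of modulus at most
$2$. This number vanishes unless the term has indices both in $j\le0$ and in
$j\ge1$. In that case its radius is at most its diameter. Hence
$|\cL Q_1|_1\le3N|\beta|$.

Put $s_q=1-(q-1)/p$, $b_1=N$, and $b_q=|Q_q|_{s_q}$ for $q\ge2$. We have shown
\begin{equation}\label{Lb}
|\cL^jQ_r|_{s_r}\le(3p|\beta|)^j\,b_r\qquad(j\ge1,\ r+j\le p+1).
\end{equation}
Inverting $1-\cT$ with a loss $1/p$ in $s$ costs at most the factor
$\Gamma_0=C\gamma^{-1}p^\tau(4R+3)^{2p}\ge1$. So (\ref{rec}) gives
$b_q\le\Gamma_0\sum_{r<q}(3p|\beta|)^{q-r}b_r$. For $R\ge R_0(k)$ we have
$\Gamma:=R^{3p}\ge6p\Gamma_0$, and induction yields
\begin{equation}\label{bq}
b_q\le N(\Gamma|\beta|)^{q-1}.
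\end{equation}

\medskip\noindent\emph{Step 4: the almost conserved quantity.}
Let $|\beta|\rho\le R^{-5p}$, and put $u=2\Gamma|\beta|\rho\le2R^{-2p}$. Then
$u^p\le R^{-p^2}\le e^{-R}$, and $Nu\le1/80$ for large $R$. Let $\mathcal B$
be the convex set $\max_{n\in\Lambda}|\psi_n|^2\le5\rho/4$. On $\mathcal B$ we
have $\max_j|c_j|^2\le2\rho$.

Suppose that $\max_{n\in\Lambda}|\psi_n|^2\le\rho$. Then
$e^{-i\xi}K_\Lambda\psi$ and its whole trajectory under the flow of $W$ lie in
$\mathcal B$. Expand each $Q_q$ along this flow by Taylor's formula, up to the
derivative of order $p-q$. By (\ref{rec}) the main terms add up to the value
of $Q$ before the step. By (\ref{Lb}) and (\ref{bq}), the remainders give
\begin{equation}\label{defect}
|Q_{\rm after}-Q_{\rm before}|
\le\sum_{q=1}^p(3p|\beta|)^{p+1-q}b_q(2\rho)^{p+1}
\le2N\rho u^p\le2N\rho e^{-R}.
\end{equation}

Let $\Pi$ be the projection on the sites $n\ge1$ of $\Lambda$. Write
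\[
Q=\langle\psi,\Pi\psi\rangle+G(\psi,\vt),\qquad
G=\langle\psi,S\psi\rangle+\sum_{q\ge2}Q_q,\qquad S=[B,\Pi]B^* .
\]
The entry $[B,\Pi]_{nj}$ vanishes unless $n$ and $j$ lie on opposite sides of
the bond $(0,1)$. Such entries have $|n-j|\ge|n|$, and at most $|m|$ of them
lie on the diagonal $n-j=m$. With (\ref{red}), the Hermitian matrix $S$
therefore satisfies
\[
\sum_{n,j}|S_{nj}|\le0.11/e<1/20,\qquad \sum_j|S_{nj}|\le e^{-|n|}.
\]
Also $|Q_q|\le2N\rho u^{q-1}$ on $\mathcal B$, by (\ref{bq}). Consequently
\begin{equation}\label{Gsize}
|G|\le\rho/20+4N\rho u\le\rho/10
\qquad\text{if }\max_{n\in\Lambda}|\psi_n|^2\le\rho .
\end{equation}

A monomial containing $c_j$ or $\bar c_j$ has radius at least $|j|$. So on
$\mathcal B$ the derivatives of $Q_q$, $q\ge2$, in these variables are at most
$qb_qe^{-|j|}(2\rho)^{q-1/2}$. Since $\sum_j|B_{nj}|e^{-|j|}\le1.1\,e^{-|n|}$,
the chain rule gives
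\begin{equation}\label{Ggrad}
|\partial G/\partial\psi_n|+|\partial G/\partial\bar\psi_n|
\le C\sqrt\rho\,e^{-|n|}\qquad\text{on }\mathcal B .
\end{equation}

\medskip\noindent\emph{Step 5: the full lattice.}
Take $\rho=\min(M_*,R^{-5p}/|\beta|)$, with $\rho=M_*$ if $\beta=0$. Fix
$t_1\le t<t_2$. Let $\psi=\psi(t)$, let $\psi_\Lambda$ be its restriction to
$\Lambda$, and let $\tilde\psi$ be the image of $\psi_\Lambda$ under the
truncated map. The $n$th rows of $\Delta^j$ and $\Delta_\Lambda^j$ agree for
$j\le R-|n|$. Hence, for $|v|\le1/10$ and $n\in\Lambda$,
\begin{equation}\label{trunc}
|(e^{-iv\Delta}\psi)_n-(e^{-iv\Delta_\Lambda}\psi_\Lambda)_n|
\le\sqrt{M_*}\,e^{|n|-R}.
\end{equation}

Only the kick changes $w$. With $\varphi(v)=e^{-iv\Delta}\psi$,
\[
w(t+1)-w(t)=\int_0^{kf(\vt_t)}{\rm Im}\big(\bar\varphi_1(v)\varphi_0(v)\big)\,dv .
\]
The same formula with $\Delta_\Lambda$ gives
$\langle\tilde\psi,\Pi\tilde\psi\rangle-\langle\psi_\Lambda,\Pi\psi_\Lambda\rangle$.
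By (\ref{trunc}) the two increments differ by at most $CM_*e^{-R}$.

Both $\psi_\Lambda(t+1)$ and $\tilde\psi$ lie in $\mathcal B$. The map
$z\mapsto e^{-i\beta|z|^2}z$ is $2$-Lipschitz for $|z|^2\le5\rho/4$. So
(\ref{trunc}) gives $|\psi_n(t+1)-\tilde\psi_n|\le2\sqrt{M_*}\,e^{|n|-R}$, and
(\ref{Ggrad}) gives
\[
|G(\psi_\Lambda(t+1),\vt_{t+1})-G(\tilde\psi,\vt_{t+1})|\le CNM_*e^{-R}.
\]

Together with (\ref{defect}), these two comparisons show that
$w(t)+G(\psi_\Lambda(t),\vt_t)$ changes by at most $CNM_*e^{-R}$ per kick. Sum
over $t$, and apply (\ref{Gsize}) at the two ends with $\rho=\mu(t_1)$ and
$\rho=\mu(t_2)$.
\end{proof}

\subsection{Proofs of the theorems}

Put $C_0=100C_1$, and take $k_0$ small enough that all earlier conditions on
$k$ hold and $\kappa\le1$. For a large time $t$ choose
\[
R=\lceil10\ln t\rceil,\qquad L=\lfloor t^{\kappa/2}\rfloor .
\]
Since $5p\ln R=(5\sqrt{10}+o(1))\sqrt{\ln t\ln\ln t}$ and $5\sqrt{10}<16$, we
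have $h(t)\le R^{-5p}$. For $t_2-t_1\le t$, the last term in Lemma~\ref{l3} is
at most $t^{-8}M_*$.

As $N\le21\ln t$, Lemma~\ref{l2} shows that a window is a barrier with
probability at least $t^{-42C_1k}$. An interval of $L$ sites contains
$\lfloor L/N\rfloor$ disjoint, hence independent, windows. It therefore
contains no barrier with probability at most
\[
\exp\big(-t^{-42C_1k}\lfloor L/N\rfloor\big)\le\exp(-t^{C_1k}).
\]
By a union bound and the Borel--Cantelli lemma, almost surely the following
holds for all large $t$:
\begin{equation}\label{dense}
\text{every interval of $L$ sites in $[-2t,2t]$ contains a barrier.}
\end{equation}
This is the only property of $\xi$ that we use.

\begin{proof}[Proof of Theorem \ref{t1}]
Put $M_*=h(t)/(1+|\beta|)=t^{-o(1)}$. For large $t$ we have $M(0)>M_*$. If
$M(t)>M_*$ we are done. Otherwise let $t_1\ge1$ be the smallest time such that
$M\le M_*$ throughout $[t_1,t]$. By (\ref{onestep}), $M(t_1)\ge M_*/2$. By
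(\ref{cone}), this maximum is attained at a site $n_1$ with $|n_1|\le t$.

By (\ref{dense}) there are barriers with centres $x_-<n_1<x_+$ and
$x_+-x_-\le2L$. The probability contained in $(x_-,x_+]$ is at least $M(t_1)$
at time $t_1$, and at most $2LM(t)$ at time $t$. Lemma~\ref{l3}, applied to
both barriers, gives
\[
2LM(t)\ge M(t_1)-\frac{M(t_1)+M(t)}5-2t^{-8}M_* .
\]
Hence $(2L+1)M(t)\ge M_*/3$, and $M(t)\ge t^{-\kappa}$ for large $t$. The
bound on the participation number follows from
$\sum_n|\psi_n|^4\ge M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Write $X=X(t)$. If $X+t^\kappa\ge t$, the claim follows from (\ref{cone}).
Otherwise put $J=\lceil3\ln t\rceil$, so that $JL\le t^\kappa$ for large $t$.
By (\ref{dense}) there are $J$ disjoint barriers in $(X,X+t^\kappa]$, with
centres $x_1<\dots<x_J$. No spike has visited them. So Lemma~\ref{l3} applies
to each of them on $[0,t]$, with $M_*=1$.

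Let $m_j$ be the largest probability found to the right of $x_j$ at times up
to $t$. Barrier $j+1$ lies entirely to the right of $x_j$, so $\mu\le m_j$ on
it. Also $w(0)=\mu(0)=0$ for this barrier. Lemma~\ref{l3} gives
\[
m_{j+1}\le m_j/10+t^{-8}.
\]
Since $m_1\le1$, we obtain $m_J\le10^{1-J}+2t^{-8}\le t^{-6}$. The same
argument applies on the left, with $1-w$ in place of $w$. With (\ref{cone}),
\[
\sigma(t)\le(X+t^\kappa)^2+2t^2\,t^{-6}+e^{-t}\le(X+t^\kappa)^2+1 .
\]
None of the lower bounds imposed on $t$ involved $\beta$ or $\vt_0$.
\end{proof}

\section{Discussion}

We have shown that a plateau in the random-phase FMKNR has an asymptotic
exponent $\alpha\le2C_0k$, for every effective dimension and every
nonlinearity. For weak kicks, no $k$-independent positive value, such as $2/5$
or $1/2$, can describe a plateau at large times. If such a value is observed
there, it is a transient.

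The proof shows where the usual estimates fail. They assign to the whole
packet a single transition rate, which is a power of its density. On a line,
however, the probability must pass through every stretch of the lattice. A
stretch of $O(\ln t)$ sites without resonances occurs within a distance
$t^{O(k)}$. It holds back the flux for a time $t$ as long as its density is
below a threshold of size $t^{-o(1)}$, which any power-law plateau eventually
satisfies. The modulation frequencies change the constant $C_0$ but cannot
remove these stretches, because the nonlinear problem remains one-dimensional
in momentum.

The results have three limitations.
\begin{itemize}
\item We have not optimized $k_0$ and $C_0$. The proof does not reach the
amplitudes $k=0.5$ and $1.5$ simulated in \cite{ermann}, nor the model $M2$
with quadratic phases.
\item We do not bound $X(t)$ itself. Theorem~\ref{t2} shows that faster growth
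of $\sigma$ requires spikes of height $t^{-o(1)}$ that travel as far as the
root-mean-square width. This would be a wandering of concentrated pieces, of
the kind proposed by Aubry \cite{aubry}, and not the widening of a plateau.
\item We do not prove $\alpha=0$, the analogue of the result of \cite{dghh}
for undriven chains without hopping. It may fail when there are many
frequencies. For interacting chains driven by three or more tones, rare
regions have been argued to act as baths \cite{long}. Whether this happens in
the rotator, even at $\beta=0$, is an open question.
\end{itemize}

\end{document}
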